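\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[ruled]{algorithm2e}
\usepackage{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\E}{\mathbf{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\ALG}{\mathsf{ALG}}
\newcommand{\RoE}{\mathsf{RoE}}
\newcommand{\EoR}{\mathsf{EoR}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\bw}{\boldsymbol{w}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\oD}{\overline{D}}

\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{observation}{Observation}

\title{The Expected Competitive Ratio via a Covariance Bound}
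\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An online algorithm for a prophet inequality problem can be scored by the \emph{ratio of expectations} ($\RoE$) or by the \emph{expected ratio} ($\EoR$). Ezra, Leonardi, Reiffenh\"auser, Russo and Tsigonias-Dimitriadis proved that, for every downward-closed constraint, the best worst-case guarantees under the two measures agree up to a universal constant. Their proof consists of two reductions, each built on an exponential concentration inequality. We give a short, self-contained proof of both. The difference between an algorithm's two scores is a normalized covariance, and one application of the Cauchy--Schwarz inequality bounds it well enough for both directions. The argument also lowers the loss from $12$ to $2e<5.44$ in the reduction from $\RoE$ to $\EoR$, and from $68$ to $3$ in the instance-by-instance reduction from $\EoR$ to $\RoE$.
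\end{abstract}

\section{Introduction}\label{sec:intro}

In a prophet inequality problem, elements with independent random weights are revealed one at a time. A decision-maker who knows the distributions accepts or rejects each element on arrival, and must keep the accepted set feasible. Her competitor is a prophet, who sees every weight beforehand and takes the best feasible set. When only one element may be accepted, she can secure half of the prophet's expected value \citep{KS77,SC84}.

That classical guarantee is a ratio of expectations ($\RoE$). \citet{ELRRT} proposed dividing first and averaging afterwards, which gives the expected ratio ($\EoR$). The following variant of their examples shows that the two measures can rank algorithms in opposite ways.

\begin{example}\label{ex:boxes}
One of two boxes may be taken. The first has weight $1$. The second has weight $1/\varepsilon^2$ with probability $\varepsilon$, and weight $0$ otherwise. Taking the first box gives $\EoR\ge1-\varepsilon$ and $\RoE\le\varepsilon$. Waiting for the second gives $\EoR=\varepsilon$ and $\RoE\ge1-\varepsilon$.
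\end{example}

The main theorem of \citet{ELRRT} says that this disagreement costs only a constant factor once each measure is given its own best algorithm and its own worst distribution. Their proof rests on exponential bounds for both tails of the prophet's value. This leads to the question we address:
\begin{center}
\emph{How much concentration does the equivalence of $\RoE$ and $\EoR$ need?}
\end{center}

\subsection{Our contributions}

We show that a variance bound is enough, and that using it shortens the proof and improves the constants. Below, $\cF$ is any downward-closed family and $D$ is any product distribution. We write $\RoE(\cF,D)$ and $\EoR(\cF,D)$ for the best scores attainable on $D$, and $\RoE(\cF)$ and $\EoR(\cF)$ for their infima over $D$.

\begin{theorem*}[Equivalence of the two measures, Corollary~\ref{cor:main}]
\[
\frac{\EoR(\cF)}{3}\le\RoE(\cF)\le2e\cdot\EoR(\cF).
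\]
\end{theorem*}

As in the original result, the first inequality holds for each distribution separately.

\begin{theorem*}[Instance-based reduction, Theorem~\ref{thm:instance}]
\[
\RoE(\cF,D)\ge\frac{\EoR(\cF,D)}{3}.
\]
\end{theorem*}

\citet[Theorems~2 and~3]{ELRRT} prove these statements with $12$ in place of $2e$ and $68$ in place of $3$. Like theirs, our reductions use the given algorithm as a black box. They also show that the second inequality has no instance-by-instance version. For completeness, Section~\ref{sec:impossibility} verifies this directly.

\subsection{Our techniques}

Let $f$ be the prophet's value and let $r\in[0,1]$ be the fraction of it that an algorithm collects. The algorithm's value is $rf$, so its two scores satisfy
\[
\RoE-\EoR=\frac{\E[rf]}{\E[f]}-\E[r]=\frac{\Cov(r,f)}{\E[f]}.
\]
We always have $\Var(r)\le\E[r]$. If no weight exceeds $\tau$, we also have $\Var(f)\le\tau\E[f]$. By Cauchy--Schwarz,
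\[
|\RoE-\EoR|\le\sqrt{\EoR\cdot\frac{\tau}{\E[f]}}.
\]
For a suitable $\tau$, the quantity $\tau/\E[f]$ is roughly what one earns by accepting the first weight above $\tau$. The error term is thus the geometric mean of two scores that are available online. Unless the threshold rule is already good enough, the two scores of the given algorithm are comparable. It remains to deal with weights above $\tau$.

\smallskip\noindent\textbf{Feasibility-based reduction.}
We condition on the event that no weight exceeds $\tau$, choosing $\tau$ so that this event has probability $1/e$. This step and the analysis of the threshold rule follow \citet{ELRRT}. The covariance bound replaces the rest of their argument: the upper-tail estimate, its integration, the conditioning on a typical value of $f$, and the choice of four parameters.

\smallskip\noindent\textbf{Instance-based reduction.}
We cap the weights at the level $\tau$ for which the expected total excess over the cap equals $\tau$. Capping then costs the prophet at most $\tau$, and the threshold rule earns at least $\tau$. The covariance bound shows that one fixed lottery between that rule and the given algorithm works on every instance, so no case distinction is needed.

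\subsection{Related Work}

The closest work is \citet{ELRRT}, which contains the only earlier proof of the equivalence that we know of. They observe that the normalized optimum is self-bounding, extending a result of \citet{Von10}, and apply the tail inequalities of \citet{BLM00}. The expected ratio was studied earlier for scheduling \citep{SSS06} and for online minimization problems \citep{GGLS08}. The equivalence transfers known $\RoE$ bounds to the $\EoR$, including those for matroids \citep{KW12} and for general downward-closed families \citep{Rub16,RS26,Zha26}.

Our tools are classical, and we prove each in the form we need. Writing the bias of a ratio as a covariance and bounding it by Cauchy--Schwarz goes back to \citet{HR54} in survey sampling. The variance bound is the standard consequence of the Efron--Stein inequality for self-bounding functions \citep{ES81}; see \citet[Chapter~3]{BLM13}. Splitting a distribution into a core and a tail, and controlling the core by its variance, is familiar from revenue maximization \citep{LY13,BILW14}. The threshold in Section~\ref{sec:feasibility} comes from \citet{EHLM20}, and the one in Section~\ref{sec:instance} from \citet{SC84}. Our contribution is to apply the covariance bound to the realized competitive ratio and to derive both reductions from it.

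\section{Preliminaries}\label{sec:prelim}

\subsection{Model and Notation}

The elements are $1,\dots,n$, and $\cF$ is a downward-closed family of subsets of them. We discard elements that lie in no feasible set, so every singleton is feasible. The weights $w_i\sim D_i$ are independent and nonnegative, and $D=\times_iD_i$. Following \citet{ELRRT}, we assume that the $D_i$ have no point masses; Section~\ref{sec:discussion} removes this assumption. The prophet's value is
\[
f(\bw):=\max_{S\in\cF}\sum_{i\in S}w_i .
\]
For a possibly randomized online algorithm $\ALG$, let $a$ be the total weight it accepts. Its \emph{realized ratio} is $r:=a/f(\bw)$, with $r:=1$ if $f(\bw)=0$. Thus $r\in[0,1]$ and $a=r\cdot f(\bw)$. Define
\[
\EoR(\cF,D,\ALG):=\E[r],\qquad
\RoE(\cF,D,\ALG):=\frac{\E[a]}{\E[f(\bw)]}.
\]
Statements about the $\RoE$ refer to distributions with $0<\E[f(\bw)]<\infty$. Taking the supremum over $\ALG$ gives $\EoR(\cF,D)$ and $\RoE(\cF,D)$. Taking next the infimum over $D$ gives $\EoR(\cF)$ and $\RoE(\cF)$.

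We write $x^+:=\max\{x,0\}$, and $\bu^{-i}$ for the vector $\bu$ with its $i$th coordinate set to zero. The \emph{$\tau$-threshold rule} accepts the first element of weight greater than $\tau$, and nothing else.

\subsection{Structural Properties}

\begin{observation}\label{obs:f}
For all nonnegative vectors $\bu$ and $\bv$:
\begin{enumerate}
\item[(a)] $f(\bu)\le f(\bv)+\sum_i(u_i-v_i)^+$. In particular, $f$ is monotone.
\item[(b)] The differences $d_i:=f(\bu)-f(\bu^{-i})$ satisfy $0\le d_i\le u_i$ and $\sum_id_i\le f(\bu)$.
\end{enumerate}
\end{observation}

\begin{proof}
Let $S$ be optimal for $\bu$. Evaluating $S$ under $\bv$ gives (a), and hence $d_i\ge0$. Evaluating $S$ under $\bu^{-i}$ gives $d_i\le u_i$ for $i\in S$ and $d_i\le0$ for $i\notin S$.
\end{proof}

Both reductions rest on the next lemma.

\begin{lemma}[Covariance bound]\label{lem:cov}
Let $\bu$ have independent coordinates in $[0,\tau]$, and put $g:=f(\bu)$ and $W:=\E[g]$. Let $r\in[0,1]$ be any random variable on the same probability space, and put $\rho:=\E[r]$. Then
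\[
\bigl|\E[rg]-\rho W\bigr|\le\sqrt{\rho(1-\rho)\,\tau W}.
\]
\end{lemma}

\begin{proof}
The left side is $|\Cov(r,g)|$, and $\Var(r)\le\rho(1-\rho)$ because $r^2\le r$. By Cauchy--Schwarz, it suffices to show that $\Var(g)\le\tau W$.

Write $\E_i$ for expectation conditioned on $u_1,\dots,u_i$. With $d_i$ as in Observation~\ref{obs:f}(b), let $Y_i:=\E_i[d_i]\in[0,\tau]$. The variable $g-d_i=f(\bu^{-i})$ does not involve $u_i$, so by independence $\E_i$ and $\E_{i-1}$ agree on it. Hence
\[
\E_i[g]-\E_{i-1}[g]=Y_i-\E_{i-1}[Y_i].
\]
These martingale differences are orthogonal and sum to $g-W$. Subtracting a conditional mean cannot increase a second moment, so
\[
\Var(g)=\sum_i\E\bigl[(Y_i-\E_{i-1}[Y_i])^2\bigr]
\le\sum_i\E[Y_i^2]\le\tau\sum_i\E[d_i]\le\tau W.\qedhere
\]
\end{proof}

\section{From \texorpdfstring{$\RoE$ to $\EoR$}{RoE to EoR}: The Feasibility-Based Reduction}\label{sec:feasibility}

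Given $D$, choose $\tau>0$ so that the \emph{core event} $\cE_0:=\{\max_iw_i\le\tau\}$ has probability $1/e$. This is possible because there are no point masses. Let $\oD$ be the law of $\bw$ conditioned on $\cE_0$. It is again a product distribution without point masses, whose $i$th factor is $D_i$ conditioned on $w_i\le\tau$. Put
\[
W:=\E_{\bu\sim\oD}[f(\bu)],\qquad\sigma:=\frac{\tau}{\tau+W}.
\]

\begin{theorem}\label{thm:feasibility}
Every downward-closed $\cF$ and every product distribution $D$ satisfy $\EoR(\cF,D)\ge\RoE(\cF,\oD)/(2e)$. Consequently,
\[
\EoR(\cF)\ge\frac{\RoE(\cF)}{2e}.
\]
\end{theorem}

\begin{algorithm}[ht]
\caption{$\RoE$-to-$\EoR$}\label{alg:feasibility}
\KwData{$\cF$, $D$, and a subroutine $\ALG$ with $\RoE(\cF,\oD,\ALG)\ge\alpha$}
\eIf{$\sigma\ge\alpha/2$}{
Run the $\tau$-threshold rule\;
}{
Follow $\ALG$ until a weight above $\tau$ appears, and accept nothing from then on\;
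}
\end{algorithm}

The first branch is analyzed as in \citet[Lemma~1]{ELRRT}.

\begin{lemma}[The threshold rule in expected ratio]\label{lem:star}
On $D$, the $\tau$-threshold rule has expected ratio at least $\sigma/e$.
\end{lemma}

\begin{proof}
Let $q_i:=\Pr[w_i\le\tau]$, so that $\prod_iq_i=1/e$. Let $\cE_i$ be the event that $w_i$ is the only weight above $\tau$. These events are disjoint, and since $x-1\ge\ln x$,
\[
\sum_{i=1}^n\Pr[\cE_i]=\frac1e\sum_{i=1}^n\Bigl(\frac1{q_i}-1\Bigr)\ge\frac1e\sum_{i=1}^n\ln\frac1{q_i}=\frac1e .
\]
On $\cE_i$ the rule accepts $i$, so its realized ratio is at least
\[
\frac{w_i}{w_i+f(\bw^{-i})}\ge\frac{\tau}{\tau+f(\bw^{-i})}.
\]
Given $\cE_i$, the other weights are distributed as under $\oD$, so $\E[f(\bw^{-i})\mid\cE_i]\le W$ by monotonicity. The function $x\mapsto\tau/(\tau+x)$ is convex and decreasing. By Jensen's inequality, the expected ratio given $\cE_i$ is therefore at least $\sigma$.
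\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:feasibility}]
Put $m:=\alpha/2\le1/2$. We show that Algorithm~\ref{alg:feasibility} has expected ratio at least $m/e$. This suffices, since $\alpha$ can be taken arbitrarily close to $\RoE(\cF,\oD)$, which is at least $\RoE(\cF)$.

If $\sigma\ge m$, apply Lemma~\ref{lem:star}. Otherwise, let $\rho:=\EoR(\cF,\oD,\ALG)$. Given $\cE_0$, the algorithm is exactly $\ALG$ running on $\oD$, so its expected ratio is at least $\rho/e$. It remains to check that $\rho\ge m$.

Suppose that $\rho<m$. Then $\rho(1-\rho)\le m(1-m)$, and also $\tau/W=\sigma/(1-\sigma)\le m/(1-m)$. Apply Lemma~\ref{lem:cov} to $\bu\sim\oD$ and the realized ratio $r$ of $\ALG$ on $\bu$. Since $rg$ is the value of $\ALG$,
\[
\alpha\le\frac{\E[rg]}{W}\le\rho+\sqrt{\rho(1-\rho)\frac{\tau}{W}}\le\rho+m<\alpha,
\]
a contradiction.
\end{proof}

\section{From \texorpdfstring{$\EoR$ to $\RoE$}{EoR to RoE}: The Instance-Based Reduction}\label{sec:instance}

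In this section, $\tau>0$ is the solution of
\begin{equation}\label{eq:balance}
\sum_i\E\bigl[(w_i-\tau)^+\bigr]=\tau .
\end{equation}
It exists because the left side is finite (as $w_i\le f(\bw)$), continuous and nonincreasing in $\tau$, and positive at $\tau=0$.

\begin{theorem}\label{thm:instance}
Every downward-closed $\cF$ and every product distribution $D$ satisfy
\[
\RoE(\cF,D)\ge\frac{\EoR(\cF,D)}{3}.
\]
\end{theorem}

\begin{algorithm}[ht]
\caption{$\EoR$-to-$\RoE$}\label{alg:instance}
\KwData{$\cF$, $D$, and a subroutine $\ALG$}
With probability $1/3$, run the $\tau$-threshold rule for the $\tau$ in \eqref{eq:balance}\;
With the remaining probability $2/3$, run $\ALG$\;
\end{algorithm}

The next lemma is the usual argument for the single-choice prophet inequality \citep{SC84}.

\begin{lemma}[The threshold rule in expected value]\label{lem:threshold}
The $\tau$-threshold rule has expected value at least $\tau$.
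\end{lemma}

\begin{proof}
Let $p:=\Pr[\max_iw_i\le\tau]$. The rule collects $\tau$ whenever some weight exceeds $\tau$. In addition, it collects $(w_i-\tau)^+$ whenever all weights other than $w_i$ are at most $\tau$. That event is independent of $w_i$ and has probability at least $p$. By \eqref{eq:balance}, the expected value is at least $(1-p)\tau+p\tau=\tau$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:instance}]
Let $a$ and $r$ be the value and the realized ratio of an arbitrary subroutine $\ALG$ on $\bw\sim D$, and let $\rho:=\E[r]$. Put $u_i:=\min\{w_i,\tau\}$, $g:=f(\bu)$ and $W:=\E[g]$. Observation~\ref{obs:f}(a) and \eqref{eq:balance} give
\[
rg\le r\cdot f(\bw)=a\qquad\text{and}\qquad\E[f(\bw)]\le W+\tau .
\]
By Lemma~\ref{lem:cov} and the AM--GM inequality,
\[
\rho W-\E[a]\le\rho W-\E[rg]\le\sqrt{\rho W\cdot(1-\rho)\tau}\le\frac{\rho W+(1-\rho)\tau}{2}.
\]
This rearranges to $\rho(W+\tau)\le2\E[a]+\tau$. By Lemma~\ref{lem:threshold}, the expected value of Algorithm~\ref{alg:instance} is therefore at least
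\[
\frac{2\E[a]+\tau}{3}\ge\frac{\rho(W+\tau)}{3}\ge\frac{\rho}{3}\,\E[f(\bw)].
\]
Taking the supremum over $\ALG$ finishes the proof.
\end{proof}

Taking the infimum over $D$ and combining with Theorem~\ref{thm:feasibility} gives the equivalence.

\begin{corollary}\label{cor:main}
Every downward-closed $\cF$ satisfies $\EoR(\cF)/3\le\RoE(\cF)\le2e\cdot\EoR(\cF)$.
\end{corollary}

\section{No Instance-Based Reduction from \texorpdfstring{$\RoE$ to $\EoR$}{RoE to EoR}}\label{sec:impossibility}

Theorem~\ref{thm:feasibility} compares $D$ with a different distribution $\oD$, and \citet[Corollary~3]{ELRRT} show that such a change is unavoidable. Their idea is to add a rare large weight to a hard instance that goes back to \citet{BIK07}. The equivalence does not depend on this fact, but it can be checked in a few lines.

\begin{proposition}
For every integer $k\ge1$, some downward-closed $\cF$ and product distribution $D$ satisfy $\RoE(\cF,D)\ge1/2$ and $\EoR(\cF,D)\le4/k$.
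\end{proposition}

\begin{proof}
Take disjoint groups of $k$ elements, each of weight $1$ with probability $1/k$ and $0$ otherwise. Use enough groups that, with probability at least $1-1/k$, some group has all its weights equal to $1$. Add a special element of weight $k^2$ with probability $1/k$ and $0$ otherwise. The feasible sets are the special singleton and the subsets of a single group.

Accepting the special element earns $k$ in expectation, while $\E[f(\bw)]\le2k$. This proves the first bound. For the second, let $b$ be the weight that an algorithm collects from the groups. The first element it accepts from a group has weight at most $1$, and the later elements of that group have expected total weight at most $1$. So $\E[b]\le2$. Outside an event of probability at most $2/k$, the special element has weight $0$ and $f(\bw)=k$, so that $r=b/k$. Hence $\E[r]\le2/k+\E[b]/k\le4/k$.
\end{proof}

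This instance has point masses. Adding independent noise, uniform on $[0,\delta]$, to each weight removes them and changes both estimates by $O(\delta)$.

\section{Discussion}\label{sec:discussion}

Lemma~\ref{lem:cov} assumes nothing about how $r$ is produced, so the proofs carry over to several variants of the model. We do not revisit the single-sample variant of \citet{ELRRT}.

\paragraph{Arrival order.}
Lemmas~\ref{lem:star} and~\ref{lem:threshold} hold for every order, and both reductions leave the subroutine's order unchanged. Theorems~\ref{thm:feasibility} and~\ref{thm:instance} therefore hold when the order is fixed, uniformly random, or chosen by the algorithm.

\paragraph{Point masses.}
Section~\ref{sec:instance} allows point masses as written. In Section~\ref{sec:feasibility}, choose $\tau$ with $\Pr[\max_iw_i<\tau]\le1/e\le\Pr[\max_iw_i\le\tau]$. Treat each weight equal to $\tau$ as being above $\tau$ independently with probability $\theta$. By continuity, some $\theta\in[0,1]$ gives $\Pr[\cE_0]=1/e$. If $W>0$, the proof is unchanged. If $W=0$, then $r=1$ almost surely on $\cE_0$, so $\EoR(\cF,D)\ge1/e\ge\RoE(\cF)/(2e)$.

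\paragraph{XOS objectives.}
Suppose that a set $S$ is worth $\max_j\sum_{i\in S}b_{ji}w_i$, for finitely many nonnegative vectors $b_j$. Discard the elements whose coefficients all vanish, and rescale the remaining weights so that $\max_jb_{ji}=1$ for every $i$. The singleton $\{i\}$ is then worth $w_i$, and $f$ is a maximum of linear forms with coefficients in $[0,1]$. Observation~\ref{obs:f} follows by evaluating the form that is optimal for $\bu$. The proofs use nothing else about the objective, so both theorems hold with the same constants.

\paragraph{The best constants.}
The examples of \citet{ELRRT} show that the factor $2e$ cannot be lowered below $e/2$, and that the factor $3$ in Theorem~\ref{thm:instance} cannot be lowered below $2$. For the latter, replace $1/\varepsilon^2$ by $1/\varepsilon$ in Example~\ref{ex:boxes}. Then $\RoE(\cF,D)=1/(2-\varepsilon)$, while $\EoR(\cF,D)\ge1-\varepsilon$. We do not know the optimal constant in either direction.

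\end{document}
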